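# Global Minimum Depth in the Edwards–Anderson Model: An Exact Finite-Size Law and Proved Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean depth of the global minimum in the two-dimensional Edwards–Anderson model, and its dependence on the lattice size, are known from fits to simulations. We derive the size dependence exactly. For free boundaries, the mean depth on every rectangle is given by one series with nonnegative weights, and we bound the tail of this series. It follows that $E_0(L)=E_\infty-\beta/L-Q(L)/L^2$ with $0<Q(L)\le 25+8\log_2L$. We prove two-sided bounds on $E_\infty$ and $\beta$ for normal and uniform couplings. We also prove that uniform couplings give the deepest minimum among all symmetric unimodal laws of the same variance.

## 1 Introduction

The global minimum of a spin glass is a reference point for quadratic optimization, for max-cut heuristics and for the physics of disordered magnets. Its mean depth per spin on an $L\times L$ lattice has been estimated several times:

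$$
\begin{array}{ll}
1.3151-1.17/L & \text{normal couplings (Karandashev and Kryzhanovsky [1])}\\
1.3769-1.23/L & \text{uniform couplings (Karandashev and Kryzhanovsky [1])}\\
1.31479-0.994/L-0.36/L^2+\dots & \text{normal couplings (Campbell, Hartmann and Katzgraber [2])}\\
1.3147876(7)\ \text{ as } L\to\infty & \text{normal couplings (Khoshbakht and Weigel [3])}
\end{array}\tag{1}
$$

Each entry comes from fitting an assumed form, and the two slopes for normal couplings disagree. Much less has been proved. Cutting the lattice into blocks shows that the limit exists, with error $O(1/L)$. Decomposition into small cells [4, 5] bounds the limit from above; single plaquettes give 1.465 for normal and 1.559 for uniform couplings. Wang, Zhu and Chueng [6] recently proved that a surface term exists on strips of fixed width, leaving their problem for squares open.

We take free boundary conditions. These are not named in [1], but they agree with its planar algorithm and with the size of its $1/L$ term. For an $L\times K$ lattice, put

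$$
F(L,K)=\mathbb E\max_{s_i=\pm1}\sum_{\langle ij\rangle}J_{ij}s_is_j,\qquad E_0(L)=F(L,L)/L^2. \tag{2}
$$

The couplings are independent copies of a variable $J$ of unit variance. We assume that $J$ is *unimodal*, meaning that its density is even and nonincreasing on $(0,\infty)$. Write $\mu=\mathbb E|J|$ and $S(x)=\mathbb P(|J|>x)$. Some statements also need

$$
S(x+y)\le S(x)S(y),\qquad x,y\ge0. \tag{3}
$$

This holds for every log-concave density. In particular it holds for the EA-model (normal $J$) and the EA\*-model (uniform $J$) of [1].

**Theorem 1.** *There are weights $\omega_{pq}=\omega_{qp}\ge0$, defined in Section 2.3 by finite-dimensional integrals, such that for all $L,K\ge1$*

$$
F(L,K)=\mu(2LK-L-K)-\sum_{p,q\ge1}\omega_{pq}(L-p)_+(K-q)_+ . \tag{4}
$$

*If (3) holds, then for all $n\ge1$*

$$
\sum_{\max(p,q)>n}\omega_{pq}\le\frac{8}{3n^2}. \tag{5}
$$

*In that case, with $E_\infty=2\mu-\sum\omega_{pq}$ and $\beta=2\mu-\sum(p+q)\omega_{pq}$,*

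$$
E_0(L)=E_\infty-\frac{\beta}{L}-\frac{Q(L)}{L^2},\qquad 0<Q(L)\le25+8\log_2L. \tag{6}
$$

*Moreover, $\hat E_n=F(n+1,n+1)-2F(n+1,n)+F(n,n)$ is nonincreasing in $n$, and*

$$
0\le\hat E_n-E_\infty\le\frac{8}{3n^2}. \tag{7}
$$

**Theorem 2.** *In the EA-model, $1.251<E_\infty<1.3224$ and $0.37<\beta<1.037$. In the EA\*-model, $1.313<E_\infty<1.3815$ and $0.50<\beta<1.025$.*

**Theorem 3.** *For every $L$, the uniform law maximizes $E_0(L)$ among unimodal laws of unit variance. The limit $E_\infty$ is strictly larger in the EA\*-model than in the EA-model.*

The proofs build on several known ideas:

- the reduction of planar ground states to joins of frustrated faces [7];
- Sebő's description of optimal joins by level sets of a potential [8];
- the Chu–Liu–Edmonds algorithm and its dual variables [9], studied with exponential weights by Ray and Sen [10];
- Sabot's use of time reversal and flows in Dirichlet environments [11].

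The counting argument in Section 2.4 is in the spirit of Shearer's restrictions on locally dependent events [12].

Section 2 contains the proofs. Section 3 compares the results with (1) and states what remains open.

## 2 Calculation

By Khinchine's representation [13], a unimodal coupling can be written as $J=a-b$. Here $a=RU$ and $b=R(1-U)$, with $U$ uniform on $[0,1]$ and $R>0$ independent of $U$. Then

$$
\mathbb P(a>x,\ b>y)=S(x+y). \tag{8}
$$

In Sections 2.1 and 2.2, $H=(V,\mathcal E)$ is any finite connected multigraph, with loops discarded. Its edges carry independent unimodal couplings of finite variance, whose laws may differ. Each edge $e$ gives two opposite arcs, of weights $a_e$ and $b_e$.

### 2.1 Clusters

For nonempty $Z\subseteq V$, let $c_Z$ be the least weight of a set of arcs along which every vertex can reach $Z$. Write $c_v=c_{\{v\}}$.

The Chu–Liu–Edmonds algorithm starts from the partition of $V$ into single vertices and repeats two steps until only the block $V$ remains.

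1. Take a block $D$ without a pointer. Let $y_D$ be the least current weight of an arc leaving $D$. Make this arc the *pointer* of $D$, and subtract $y_D$ from all arcs leaving $D$.
2. If the pointers form a directed cycle of blocks, merge these blocks into a new block without a pointer.

Ties have probability zero. The blocks that occur are called *clusters*, and any two of them are nested or disjoint. Put $y_D=0$ for $D=V$ and for sets that are not clusters. The *load* of an arc is the sum of $y_D$ over the sets $D$ that it leaves. A load never exceeds the original weight, and equals it for pointers. We have

$$
c_Z=\sum_{D\cap Z=\emptyset}y_D. \tag{9}
$$

Indeed, an admissible arc set leaves every cluster that misses $Z$, which gives "$\ge$".

For "$\le$", we show by induction that each cluster $D$, for each nonempty $Z\subseteq D$, contains a set of pointers with the following properties. It leads all of $D$ to $Z$. It leaves a subcluster once if that subcluster misses $Z$, and never otherwise. To build it, take the pointers of those children of $D$ that miss $Z$. Then apply the hypothesis in each child, either to its intersection with $Z$ or to the tail of its pointer. The case $D=V$ gives (9).

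By Möbius inversion of (9), the $y_D$ do not depend on the order of the steps.

Clusters are determined locally. For a connected set $D\ne V$, run the algorithm on the induced graph $H[D]$. Let $\ell_D(u)$ be the sum of the resulting $y_{D'}$ over $D'\ni u$. Performing the steps inside $D$ first gives the following criterion.

**(L)** *The set $D$ is a cluster of $H$ exactly when every arc $u\to v$ leaving $D$ has weight greater than $\ell_D(u)$. In that case its subclusters are the clusters of $H[D]$, and $y_D$ is the least of these excesses.*

For identically distributed couplings it follows that

$$
\omega(D):=\mathbb E\,y_D=\mathbb E\int_0^\infty\prod_{u\to v\text{ leaving }D}S(\ell_D(u)+t)\,dt. \tag{10}
$$

### 2.2 Joins

Let $T$ be a uniformly random subset of $V$ of odd size, independent of the couplings. Let $\tau_v$ be the least total weight $\sum|J_e|$ of an edge set whose vertices of odd degree form the set $T\triangle\{v\}$.

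If every $R_e$ has density $\lambda_e^2re^{-\lambda_er}$, then $a_e$ and $b_e$ are independent exponential variables of rate $\lambda_e$. The variable $|J_e|$ is then also exponential of rate $\lambda_e$. We call this the *exponential case*.

**Transfer principle.** Let $g$ be a function of $T$ and the arc weights that is continuous in the weights and grows at most quadratically. If $\mathbb Eg=0$ in the exponential case for all rates, then $\mathbb Eg=0$ for all unimodal couplings. Indeed, the continuous function $\mathbb E[g\mid R]\prod_eR_e$ then has vanishing Laplace transform, so it vanishes.

**Lemma 1.** *The families $(\tau_u-\tau_v)_{u,v\in V}$ and $(c_u-c_v)_{u,v\in V}$ have the same law.*

*Proof.* By the transfer principle we may assume the exponential case. For an edge set $X$, write $\lambda_X=\prod_{e\in X}\lambda_e$ and $\lambda(X)=\sum_{e\in X}\lambda_e$. Let $\partial D$ be the set of edges leaving $D$, and let $n=|V|$.

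*Step 1: the density for $c$.* By lack of memory, the algorithm produces prescribed clusters, pointers and values $y_D$ with density

$$
\Big(\prod_{\text{pointers}}\lambda_e\Big)\exp\Big(-\sum_Dy_D\lambda(\partial D)\Big). \tag{11}
$$

Given these data, every other arc exceeds its load by an exponential amount of rate $\lambda_e$.

Let each cluster $D\neq V$ *live* for a time $y_D$, ending when its parent is formed. By (9), the vertex $v$ is born at time $\pi(v)=c_v+\text{const}$. We normalize so that $\min\pi=0$. The $y_D$ are differences of event times along the edges of a tree, so passing to event times has Jacobian 1. For $e=uv$,

$$
\sum_{D:\,e\in\partial D}y_D=|\pi(u)-\pi(v)|+2\,(\text{time during which }u,v\text{ lie in different living sets}). \tag{12}
$$

Number the vertices $v_1,\dots,v_n$ by increasing $\pi$. Put $s_k=\pi(v_{k+1})-\pi(v_k)$, and let $\mathcal E_k$ be the set of edges among $v_1,\dots,v_k$.

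We work in the vector space whose basis is the set of partitions $P$ of $V$. Write $H/P$ for the contracted graph, now keeping loops. Write $P\vee X$ for the partition obtained by merging along the edges $X$. Define

$$
A_kP=-2\lambda(\mathcal E_k)P+2\sum_C\lambda_C\,(P\vee C)+\sum_e\lambda_e^2\,(P\vee\{e\}).
$$

Here $C\subseteq\mathcal E_k$ runs over the cycles of $H/P$, including loops and pairs of parallel edges. The edge $e\in\mathcal E_k$ runs over the non-loops of $H/P$.

The loop terms cancel part of the first term. What remains on the diagonal is the decay rate prescribed by (12). The other terms count the two orientations of a cycle, and the directed cycle formed by the two arcs of a single edge.

Let $P_0$ be the partition into singletons. Sum (11) over all histories and integrate over the merging times. The density of $\pi$ is then $\exp(-\sum_{e=uv}\lambda_e|\pi(u)-\pi(v)|)$ times the limit, as $s_n\to\infty$, of the coefficient of $\{V\}$ in

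$$
\Psi=e^{s_nA_n}\cdots e^{s_1A_1}P_0 .
$$

*Step 2: the density for $\tau$.* Now consider histories with two other kinds of event, all occurring at distinct times.

- At time $\pi(v)$, the vertex $v$ is born and is joined to $j\ge0$ distinct living sets, by one edge each. These sets end, and their union with $v$ begins to live. We put $v$ in $T$ exactly when $j$ is even.
- At other times, an odd cycle of $j\ge3$ living sets is merged.

The history ends when $V$ is formed. Every set in it contains an odd number of vertices of $T$. Let $y_D$ be the lifetime of $D\ne V$, and call the edges used in the events *tight*. Let $|J_e|$ equal the sum (12) on tight edges, and exceed it on the others.

We claim that $\tau_z=\sum_{D\not\ni z}y_D$, which is $\pi(z)+\text{const}$. By parity, an admissible edge set crosses $\partial D$ for every $D\not\ni z$. This gives "$\ge$".

For "$\le$", we construct by induction, for each set $D$ and each $z\in D$, a set of tight edges inside $D$. Its vertices of odd degree form $(T\cap D)\triangle\{z\}$. It crosses the boundary of each earlier set $D'\subset D$ once if $z\notin D'$, and never otherwise.

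- If $D$ was formed by an odd cycle, match along the cycle the children that do not contain $z$.
- If $D$ was formed by a birth, take the joining edges of the children that do not contain $z$.

In each child, continue with $z$ or with the endpoint of the chosen edge. The case $D=V$ proves the claim.

Different histories give different pairs $(T,|J|)$. Indeed, such a pair determines $\pi$ by the claim. By (12), the sets living at time $t$ are the components of the graph formed by the vertices with $\pi(v)\le t$ and the edges with $\pi(u)+\pi(v)+|J_{uv}|\le2t$. This determines the $y_D$ and the tight edges.

Each event has as many tight edges as it ends sets. The weight of such an edge is the sum of the lifetimes of the one or two ending sets that it meets, plus lifetimes of sets that ended earlier. So the map from $(y_D)$ to the tight weights is block triangular. A birth gives an identity block, and an odd cycle gives a block of determinant 2.

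The probability of $T$ is $2^{-(n-1)}$. We distribute it as a factor $2^{-j}$ for each birth and $2^{-(j-1)}$ for each cycle. Integrating out the non-tight weights gives the same exponential factor as in (11).

The pairs that arise from histories therefore contribute to the density of $\pi$ exactly as in Step 1, with $\Psi$ replaced by

$$
\Psi'=e^{s_nB_n}W_n\cdots e^{s_2B_2}W_2\,e^{s_1B_1}P_0,
$$

where

$$
B_kP=-2\lambda(\mathcal E_k)P+\sum_{|C|\text{ odd}}2^{2-|C|}\lambda_C\,(P\vee C),\qquad
W_kP=\sum_X2^{-|X|}\lambda_X\,(P\vee X).
$$

The cycles $C$ are as before, loops included. The sum defining $W_k$ runs over forests $X$ of $H/P$ contained in $\mathcal E_k\setminus\mathcal E_{k-1}$.

*Step 3: the densities agree.* Define $U_k$ like $W_k$, but sum over all forests of $H/P$ contained in $\mathcal E_k$. Then $U_1=I$ and $U_k=W_kU_{k-1}$. We claim that

$$
B_kU_k=U_kA_k .
$$

The terms with $-2\lambda(\mathcal E_k)$ agree. There are two other kinds of term.

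- Let $X$ be a forest and $e\in X$. The term $\lambda_e\lambda_X(P\vee X)$ has coefficient $2^{1-|X|}$ on both sides. On the left it comes from $e$ as a loop. On the right it comes from the $\lambda_e^2$ term.
- Let $X$ contain exactly one cycle $Z$. On the right, $\lambda_X(P\vee X)$ has coefficient $2\cdot2^{-(|X|-|Z|)}$. On the left, the cycle $C$ can be any odd subset of $Z$, with forest $X\setminus C$. Each of these $2^{|Z|-1}$ choices contributes $2^{2-|X|}$, which gives the same total.

Hence $\Psi'=U_n\Psi$. The operator $A_n$ is triangular, annihilates $\{V\}$, and has all other diagonal entries negative. So $\Psi$ tends to a multiple of $\{V\}$, which $U_n$ fixes.

The two densities are therefore equal. The first has total mass one, so almost every pair $(T,|J|)$ arises from a history. ∎

For $u\ne v$, define

$$
h=c_u-c_v,\qquad Y_v=c_u-c_{\{u,v\}}=\sum_{D\ni v,\ D\not\ni u}y_D,
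$$

and define $Y_u$ symmetrically. Then $h=Y_v-Y_u$. The law of $h$ is symmetric, because replacing $T$ by $T\triangle\{u,v\}$ exchanges $\tau_u$ and $\tau_v$.

If a new edge $uv$ with coupling $J$ is added, $\tau_u$ becomes $\min(\tau_u,\tau_v+|J|)$, and likewise for $\tau_v$. Thus

$$
\tau_u-\tau_v\ \text{ becomes }\ \operatorname{sgn}(\tau_u-\tau_v)\min(|\tau_u-\tau_v|,|J|). \tag{13}
$$

**Lemma 2.**

(a) *$Y_v$ and $|h|$ have the same law. This is the law of $\varrho U$ for some $\varrho\ge0$ independent of $U$.*

(b) *$2\,\mathbb E\tau_v=\mathbb Ec_v$.*

(c) *Let $\mathcal R$ be the effective resistance between $u$ and $v$, with unit resistors on the edges. If all couplings have variance at most 1, then $\mathbb E\varrho=2\mathbb E|h|\le\sqrt{3\mathcal R}$. If they are standard normal, then $\mathbb E\varrho\le2\sqrt{2\mathcal R/\pi}$.*

*Proof.* (a) Put $G(x,y)=\mathbb P(Y_u>x,Y_v>y)$. In the exponential case, (11) shows that $G$ is a finite sum of products of exponential polynomials, and so is analytic.

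Add an edge $uv$ of rate $\lambda$, with weight $a$ on $u\to v$ and $b$ on $v\to u$. Then $c_u$ becomes $\min(c_u,c_{\{u,v\}}+b)$, and likewise for $c_v$. So $h$ becomes $\min(Y_v,b)-\min(Y_u,a)$. Comparing with (13) by means of Lemma 1 gives, for $s\ge0$,

$$
e^{-\lambda s}\,\mathbb P(h>s)=\int_0^\infty(\lambda G-\partial_1G)(x,s+x)\,e^{-\lambda(s+2x)}dx .
$$

Integration by parts turns this into

$$
\mathbb P(|h|>s)=G(0,s)+\int_0^\infty(\partial_2G-\partial_1G)(x,s+x)\,e^{-2\lambda x}dx .
$$

The integral does not depend on $\lambda$ and tends to zero as $\lambda\to\infty$. Its integrand therefore vanishes, and $G(x,y)=\mathbb P(|h|>x+y)$.

The transfer principle, applied to $(Y_u-x)_+(Y_v-y)_+-\frac12(|h|-x-y)_+^2$, extends this identity to all unimodal couplings.

Setting $x=0$ gives the equality of laws. Squares in the $(x,y)$ plane have nonnegative probability, so $s\mapsto\mathbb P(|h|>s)$ is convex. Khinchine's representation then gives $\varrho$.

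(b) Identify $u$ with $v$, and take the merged vertex as root. This replaces $\tau_u$, in law, by $\min(\tau_u,\tau_v)$, and it replaces $c_u$ by $c_{\{u,v\}}$. The means fall by $\frac12\mathbb E|h|$ and by $\mathbb EY_v=\mathbb E|h|$, respectively. Induction on $|V|$ proves (b).

(c) In the exponential case, (11) is unchanged if all pointers are reversed. Given the values $(y_D)$, the two arcs of an edge therefore have the same mean excess over their loads. Hence $\mathbb E[a_e-b_e\mid y]$ is the difference of the two loads. By (9) this equals $c_{z'}-c_z$, where $a_e$ is the weight of $z\to z'$.

Let $\theta$ be the unit current from $v$ to $u$, and put $\Phi=\sum_e\theta_e(a_e-b_e)$. Then $\mathbb E[\Phi\mid y]=h$.

Apply the transfer principle to $\varphi(h)(\Phi-h)$ for bounded continuous $\varphi$. This gives $\mathbb E[\Phi\mid h]=h$ for all unimodal couplings. By Jensen's inequality, $\mathbb E\varrho^2=3\mathbb Eh^2\le3\sum\theta_e^2=3\mathcal R$, and $\mathbb E|h|\le\mathbb E|\Phi|$. Both bounds follow. ∎

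### 2.3 The exact formula

The dual of the $L\times K$ lattice is an $(L-1)\times(K-1)$ box of $\mathbb Z^2$, with all exterior sites identified to one vertex $r$. A face is *frustrated* if the product of the couplings around it is negative.

By [7], the maximum in (2) equals $\sum|J_e|-2\tau$. Here $\tau$ is the least weight of a set of dual edges whose vertices of odd degree are the frustrated faces. These faces form a uniformly random even set, independent of the $|J_e|$. So $\tau$ has the law of $\tau_r$, and Lemma 2(b) with (9) gives

$$
F(L,K)=\mu(2LK-L-K)-\sum_{D\not\ni r}\omega(D).
$$

By (10), $\omega(D)$ depends only on the shape of the connected set $D\subset\mathbb Z^2$. Let $\omega_{pq}$ be the sum of $\omega(D)$ over translation classes $[D]$ of connected sets occupying $p$ columns and $q$ rows. Such a set has $(L-p)_+(K-q)_+$ translates in the box. This proves (4).

### 2.4 Large clusters

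Assume (3), and put independent couplings on all edges of $\mathbb Z^2$. Criterion (L) defines the finite clusters, consistently with every large box. We measure diameters in the maximum norm, so that $\operatorname{diam}D=\max(p,q)-1$.

**Lemma 3.** *For $n\ge1$, the sum of $\omega(D)$ over classes with $n\le\operatorname{diam}D<2n$ is at most $2/n^2$.*

*Proof.* Call a cluster a *seed* if its diameter lies in $[n,2n)$ and all its proper subclusters have diameter less than $n$. Distinct seeds are disjoint. Let $P(D)$ be the probability that $D$ is a seed, and let $\rho=\sum_{[D]}P(D)$.

*Step 1: seeds are sparse.* Let $D$ and $D'$ be disjoint, and condition on the edges inside them. By (L) and (8), an edge $uv$ between them contributes the factor $S(\ell_D(u)+\ell_{D'}(v))$ to the probability that both are seeds. By (3), that probability is at most $P(D)P(D')$.

Let $N$ be the number of seeds contained in a large square. Summing over sets in the square gives

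$$
0\le\operatorname{Var}N\le\mathbb EN-\sum_{D\cap D'\ne\emptyset}P(D)P(D').
$$

Divide by the area and let the square grow. With $D-D'=\{z-z':z\in D,\ z'\in D'\}$, we obtain

$$
\sum_{[D],[D']}P(D)P(D')\,|D-D'|\le\rho. \tag{14}
$$

The sets $D$ and $D'$ contain lattice paths $\gamma$ and $\gamma'$ whose displacements $\xi$ and $\xi'$ have length at least $n$. We claim that $|D-D'|\ge|\det(\xi,\xi')|$.

Suppose that the determinant is nonzero, and let $z\in\mathbb Z^2$. The doubly infinite paths $\gamma+\mathbb Z\xi$ and $z+\gamma'+\mathbb Z\xi'$ stay within bounded distance of two crossing lines. They therefore share a vertex. Thus $D-D'$ meets every coset of $\mathbb Z\xi+\mathbb Z\xi'$, which proves the claim.

Rotating $D'$ through a right angle preserves $P(D')$, and replaces $|\det(\xi,\xi')|$ by $|\xi\cdot\xi'|$. The average of these two quantities is at least $|\xi||\xi'|/2\ge n^2/2$. So (14) gives $\rho^2n^2/2\le\rho$, that is, $\rho\le2/n^2$.

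*Step 2: the weight above a seed.* Every cluster with diameter in $[n,2n)$ contains a seed. It is therefore enough to prove that

$$
\mathbb E\Big[\sum_{D\supseteq D_0,\ \operatorname{diam}D<2n}y_D\ \Big|\ D_0\text{ is a seed}\Big]\le1. \tag{15}
$$

Condition also on the edges inside $D_0$. Contract $D_0$ to a vertex $v$, and subtract $\ell_{D_0}$ from the arcs leaving it. Identify to one vertex $u$ all sites at distance at least $2n$ from some site of $D_0$. The sum in (15) is at most $Y_v$ in the resulting graph.

The edges of this graph are still independent. Conditioning on $a>\ell$ and subtracting $\ell$ gives a pair of the form (8), with $S(x)$ replaced by $S(\ell+x)/S(\ell)$. By (3) this is at most $S(x)$. So all couplings are unimodal, with variance at most 1.

After a rotation if necessary, $D_0$ meets at least $n+1$ columns. In each of them, go up from the highest site of $D_0$ and down from the lowest. This gives at least $2n+2$ edge-disjoint paths from $v$ to $u$, each of length at most $2n$. Hence $\mathcal R<1$, and Lemma 2 gives $\mathbb EY_v=\mathbb E|h|<1$. ∎

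*End of the proof of Theorem 1.* Summing Lemma 3 over $n,2n,4n,\dots$ gives (5). In particular, the series for $E_\infty$ and $\beta$ converge. By (4), $\hat E_n=2\mu-\sum_{p,q\le n}\omega_{pq}$, which gives (7) and the monotonicity.

Next, (4) gives (6) with $Q(L)=\sum\omega_{pq}\kappa_{pq}$. Writing $d=\max(p,q)$, we have $\kappa_{pq}=pq$ if $d\le L$, and $\kappa_{pq}=L(p+q-L)$ if $d>L$. In both cases $0<\kappa_{pq}\le\min(d^2,2Ld)$.

The single site contributes $0<\omega_{11}\le1$. By Lemma 3, diameters in $[2^k,2^{k+1})$ contribute at most $8\min(1,L/2^k)$. The sum over $k\ge0$ is at most $8(\log_2L+3)$. ∎

### 2.5 Comparison of coupling laws

*Proof of Theorem 3.* We replace the couplings by uniform ones, one edge at a time.

Let $e=uv$ be a dual edge. Compute $\tau_u$ and $\tau_v$ in the dual graph without $e$, and let $h=\tau_u-\tau_v$. The part of the maximum in (2) that involves $J_e$ is

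$$
|J_e|-2\min(\tau_u,\tau_v+|J_e|)=\big|\,h-|J_e|\,\big|-\tau_u-\tau_v .
$$

Since $h$ is symmetric, $F$ depends on the law of $J_e$ only through $\mathbb E|J_e+h|$.

By Lemma 2(a), $h$ is a mixture of uniform laws on $[-\varrho,\varrho]$. For independent uniform variables on $[-r,r]$ and $[-c,c]$, the mean absolute value of the sum is

$$
\frac c2+\frac{r^2}{6c}\quad(r\le c),\qquad\qquad \frac r2+\frac{c^2}{6r}\quad(r\ge c).
$$

As a function of $r^2$, this is continuously differentiable for $r>0$. It is linear for $r\le c$ and strictly concave for $r\ge c$.

Every unit-variance law has $\mathbb ER^2=3$, and the uniform law has $R^2\equiv3$. By Jensen's inequality, no replacement decreases $F$.

For normal $J_e$, the variable $R$ has positive density on $(0,\infty)$. The gain at $\varrho=c$ is then a strictly positive continuous function $\delta(c)$.

Each dual edge lies on a cycle of length at most 4, so $\mathcal R\le3$. By Lemma 2(c), $\mathbb E\varrho\le3$, and hence $\mathbb P(\varrho\le6)\ge\frac12$. Each of the $2L(L-1)$ replacements thus gains at least $\frac12\min_{[0,6]}\delta>0$. This proves the strict inequality in the limit. ∎

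### 2.6 Bounds common to both models

**Upper bounds.** All weights are nonnegative, so

$$
E_\infty\le2\mu-\omega_{11}-2\omega_{21}-\omega_{22},\qquad
\beta\le2\mu-2\omega_{11}-6\omega_{21}-4\omega_{22}. \tag{16}
$$

By (10),

$$
\omega_{11}=\int_0^\infty S(t)^4dt,\qquad
\omega_{21}=\mathbb E\int_0^\infty S(a+t)^3S(b+t)^3dt. \tag{17}
$$

For $\omega_{22}$ we keep only the event that the four vertices of a square point around it, in either direction. Let $f=-S'$ be the density of $|J|$. By (8), with indices modulo 4,

$$
\omega_{22}\ge2\int_{[0,\infty)^5}\prod_{i=1}^4f(y_i+y_{i+1})\,S(y_i+t)^2\,dy\,dt .
$$

Put $c_0=1/f(0)$, so that $S(x)\ge(1-x/c_0)_+$. Substituting $t=c_0(1-s)$ and $y_i=c_0sX_i$ gives

$$
\omega_{22}\ge\frac{2c_0}{1053}\ \mathbb E\prod_{i=1}^4\frac{f(c_0s(X_i+X_{i+1}))}{f(0)}. \tag{18}
$$

Here $s$ and the $X_i$ are independent on $[0,1]$, with densities $13s^{12}$ and $3(1-x)^2$.

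**Lower bound on $E_\infty$.** Keep those sites of a large centred box that are lexicographically at least $v=0$. Identify all other sites to $u$. Each translation class has exactly one member whose least site is 0. Hence $\mathbb EY_v=\mathbb E|h|$ increases to $\sum\omega_{pq}$ as the box grows.

Two edges join $v$ directly to $u$. Let $h'$, $\varrho'$ and $\mathcal R'$ refer to the graph without them. By (13), $|h|$ has the law of $\min(|J_1|,|J_2|,|h'|)$. So $\mathbb E|h|=\mathbb E\psi(\varrho')$, where

$$
\psi(c)=\mathbb E\int_0^{cU}S(t)^2dt=\int_0^cS(t)^2\Big(1-\frac tc\Big)dt .
$$

The first expression shows that $\psi$ is concave and nondecreasing. Therefore

$$
E_\infty\ge2\mu-\psi(c)\quad\text{if }\mathbb E\varrho'\le c\text{ in all boxes}. \tag{19}
$$

It remains to bound $\mathcal R'$. The resistance $\mathcal R$ increases to a limit $\mathcal R_\infty\le\frac12$ as the box grows.

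Let $\Delta$ be the Dirichlet Laplacian of a box, and delete the sites one at a time in lexicographic order. Cramer's rule writes $1/\det\Delta$ as a product of resistances of the above kind. Each lies in $[\frac14,\mathcal R_\infty]$, and those far from the boundary are close to $\mathcal R_\infty$.

So $\log(1/\mathcal R_\infty)$ is the limit of $\log\det\Delta$ per site. This limit is $4G_{\rm C}/\pi=1.166243\ldots$, where $G_{\rm C}$ is Catalan's constant [14]. Hence $1/\mathcal R'=1/\mathcal R-2>1.2099$, and

$$
\mathcal R'<0.8266. \tag{20}
$$

**Lower bound on $\beta$.** Let $u$ be the site just above $v$. Each column of $D$ has a highest site, so $\sum p\,\omega_{pq}\le\sum_{D\ni v,\,D\not\ni u}\omega(D)$.

In a box with identified exterior, the resistance between neighbours is at most $\frac12$. By Lemma 2, the last sum is at most $\frac12\sqrt{3/2}$. By the symmetry between rows and columns,

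$$
\beta\ge2\mu-\sqrt{3/2}. \tag{21}
$$

### 2.7 EA-model

Here $f(x)=\sqrt{2/\pi}\,e^{-x^2/2}$ and $2\mu=1.595769\ldots$. Integrating by parts twice in (17) gives

$$
\omega_{11}=4f(0)-12\int_0^\infty S^2f^2=4\sqrt{\frac2\pi}-\frac{48}{\pi^{3/2}}\arcsin\frac13>0.26208 .
$$

To evaluate the integral, note that $\sqrt\pi\int S^2f^2=\mathbb P(|Z_1|,|Z_2|>|Z_0|/\sqrt2)$ for independent standard normal $Z_i$. The trivariate orthant formula gives this probability as $\frac4\pi\arcsin\frac13$.

For $\omega_{21}$, let $M_k=k\int_0^\infty x^{k-1}S^3dx$, with $M_0=1$. Integration by parts gives $M_k=(k-1)M_{k-2}-6\int_0^\infty x^{k-1}Sf^2dx$. Therefore

$$
M_2=1-\frac6\pi\Big(1-\frac1{\sqrt3}\Big)=0.19279\ldots,\qquad
M_4=3M_2-\frac6\pi\Big(1-\frac4{3\sqrt3}\Big)=0.13874\ldots
$$

By (8), the pair $(a,b)$ has density $(a+b)f(a+b)$. Consider the measure

$$
d\nu=(a+b)S(a+t)^3S(b+t)^3\,da\,db\,dt .
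$$

Substitute $x=a+t$ and $y=b+t$, and integrate over $t$. The factors $a+b$ and $(a+b)^3$ become $xy$ and $x^3y+xy^3$. So $\int d\nu=M_2^2/4$ and $\int(a+b)^2d\nu=M_2M_4/4$. By Jensen's inequality,

$$
\omega_{21}=\sqrt{\frac2\pi}\int e^{-(a+b)^2/2}d\nu\ge\sqrt{\frac2\pi}\,\frac{M_2^2}{4}\,e^{-M_4/(2M_2)}>0.00517 .
$$

In (18) we have $c_0=\sqrt{\pi/2}$, $\mathbb Es^2=13/15$ and $\mathbb E(X_1+X_2)^2=13/40$. Jensen's inequality gives

$$
\omega_{22}\ge\frac{\sqrt{2\pi}}{1053}\,e^{-169\pi/600}>0.00098 .
$$

Now (16) gives $E_\infty<1.3224$ and $\beta<1.037$, and (21) gives $\beta>0.37$.

By (20) and Lemma 2(c), we may take $c=1.451$ in (19). We use

$$
\int_0^\infty S^2dt=\frac{2(\sqrt2-1)}{\sqrt\pi},\qquad \int_0^\infty tS^2dt=\frac12-\frac1\pi,
$$

together with $S(c+x)\le S(c)e^{-cx}$ and $S(c)<0.147$. These give

$$
\psi(c)\le\frac{2(\sqrt2-1)}{\sqrt\pi}-\frac1c\Big(\frac12-\frac1\pi\Big)+\frac{0.147^2}{4c^3}<0.344 .
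$$

Hence $E_\infty>1.251$.

### 2.8 EA\*-model

Here $S(x)=(1-x/\sqrt3)_+$, $2\mu=c_0=\sqrt3$, and $a+b=\sqrt3$. From (17),

$$
\omega_{11}=\frac{\sqrt3}{5},\qquad
\omega_{21}=\sqrt3\int_0^{1/2}\frac{(1-2t)^7}{140}\,dt=\frac{\sqrt3}{2240}.
$$

The product in (18) equals 1 unless some $X_i+X_{i+1}$ exceeds 1. Each of these four events has probability $1/20$. So $\omega_{22}\ge\frac45\cdot\frac{2\sqrt3}{1053}=\frac{8\sqrt3}{5265}$, and (16) gives

$$
E_\infty\le\sqrt3\Big(\frac45-\frac1{1120}-\frac8{5265}\Big)<1.3815,\qquad
\beta\le\sqrt3\Big(\frac35-\frac3{1120}-\frac{32}{5265}\Big)<1.025 .
$$

Equation (21) gives $\beta>0.50$.

By (20) and Lemma 2(c), we may take $c=1.575$ in (19). Then

$$
\psi(c)=\frac c2-\frac{c^2}{3\sqrt3}+\frac{c^3}{36}<0.4187,
$$

so $E_\infty>1.313$. This completes the proof of Theorem 2. ∎

## 3 Discussion

Table 1 sets the proved ranges beside the published fits.

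**Table 1.** Asymptotic depth and slope.

| | $E_\infty$, proved | $E_\infty$, fitted | $\beta$, proved | $\beta$, fitted |
|---|---|---|---|---|
| EA-model | 1.251 to 1.3224 | 1.3151 [1], 1.31479 [2] | 0.37 to 1.037 | 1.17 [1], 0.994 [2] |
| EA\*-model | 1.313 to 1.3815 | 1.3769 [1] | 0.50 to 1.025 | 1.23 [1] |

The $1/L$ law proposed in [1] is now a theorem. The error in the total energy is reduced from order $L$ to order $\log L$, with explicit constants.

The slopes 1.17 and 1.23 lie outside the proved ranges, so they are not the asymptotic slopes for free boundaries. The slope of [2] is consistent with Theorem 2, and the sign of its $1/L^2$ term agrees with (6). Theorem 3 explains why the EA\*-model was found to be the deeper of the two.

Equation (7) also removes the need for a fitted extrapolation. The mean energies of three neighbouring rectangles determine $E_\infty$ with a bias of known sign, at most $8/(3n^2)$. Any future simulation can add its statistical error to this bound.

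The results have limits. The upper bounds on $E_\infty$ lie about 0.6% and 0.3% above the fitted values, and the lower bounds lie about 5% below them. They therefore do not match the numerical precision of [2, 3]. We have not proved that $Q(L)$ tends to a finite corner constant, as the fit in [2] assumes. By Section 2.4, this would follow from $\sum\max(p,q)^2\omega_{pq}<\infty$. The fluctuations of the depth, also measured in [1], are not treated here.

## References

1. I. Karandashev, B. Kryzhanovsky. Global minimum depth in Edwards-Anderson model. arXiv preprint (February 2020).
2. I. A. Campbell, A. K. Hartmann, H. G. Katzgraber. Energy size effects of two-dimensional Ising spin glasses. Phys. Rev. B 70, 054429 (2004).
3. H. Khoshbakht, M. Weigel. Domain-wall excitations in the two-dimensional Ising spin glass. Phys. Rev. B 97, 064410 (2018).
4. S. Kirkpatrick. Frustration and ground-state degeneracy in spin glasses. Phys. Rev. B 16, 4630 (1977).
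5. W. F. Wreszinski. The ground state energy per site of the quantum and classical Edwards-Anderson spin glass in the thermodynamic limit. arXiv:1110.2397.
6. H. Wang, K. Zhu, M. Chueng. Tangential surface pressures and boundary localization in disordered Edwards–Anderson models. arXiv:2609.20266.
7. I. Bieche, R. Maynard, R. Rammal, J. P. Uhry. On the ground states of the frustration model of a spin glass by a matching method of graph theory. J. Phys. A 13, 2553 (1980).
8. A. Sebő. Undirected distances and the postman-structure of graphs. J. Combin. Theory B 49, 10 (1990).
9. Y. J. Chu, T. H. Liu, Sci. Sinica 14, 1396 (1965); J. Edmonds, J. Res. Nat. Bur. Standards 71B, 233 (1967); D. R. Fulkerson, Math. Programming 6, 1 (1974).
10. G. Ray, A. Sen. Minimal spanning arborescence. arXiv:2401.13238.
11. C. Sabot. Random walks in random Dirichlet environment are transient in dimension $d\ge3$. arXiv:0811.4285.
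12. J. B. Shearer. On a problem of Spencer. Combinatorica 5, 241 (1985).
13. W. Feller. An Introduction to Probability Theory and Its Applications, vol. II, 2nd ed., Section V.9. Wiley (1971).
14. R. Burton, R. Pemantle. Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances. Ann. Probab. 21, 1329 (1993).
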